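\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\pb}{\mathrm{pb}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\[1mm]\textbf{Input:} #2\\[1mm]\textbf{Question:} #3\end{minipage}}\par\medskip}

\begin{document}

\title{Hardness of Treebreadth One in Graphs of Constant Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has \emph{treebreadth one} if it has a tree decomposition in which every bag is dominated by a single vertex.
Ducoffe, Legay, and Nisse [Algorithmica 2020] proved that recognizing such graphs is NP-complete, and left open whether the problem becomes tractable when the treewidth or the clique number is bounded.
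We show that it is NP-complete in graphs of treewidth at most $6$ and clique number $4$.
The same holds for every fixed positive bound on the treebreadth or the pathbreadth.
In graphs of treewidth at most $8$, we obtain NP-completeness for every fixed bound $k\ge 2$ on the treelength or the pathlength.
\end{abstract}

\section{Introduction}

Consider a tree decomposition of a connected unweighted graph $G$.
Its \emph{breadth} is the least $r$ such that every bag is contained in a ball of radius $r$ of $G$.
Its \emph{length} is the least $k$ such that any two vertices of a bag are at distance at most $k$ in $G$.
Minimizing over all tree decompositions gives the \emph{treebreadth} $\tb(G)$ and the \emph{treelength} $\tl(G)$.
Minimizing over path decompositions gives the \emph{pathbreadth} $\pb(G)$ and the \emph{pathlength} $\pl(G)$.

Treelength is due to Dourisboure and Gavoille~\cite{DG}, and treebreadth to Dragan and K\"ohler~\cite{DK}; for the path variants see~\cite{DKL}.
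These parameters measure how close the metric of a graph is to that of a tree or a path.
They are used for spanners~\cite{DK}, for metric embeddings~\cite{DKL}, and in coarse graph theory~\cite{BS}.
All four are hard to compute.
Lokshtanov~\cite{Lok} proved that deciding $\tl(G)\le k$ is NP-complete for every fixed $k\ge2$.
Ducoffe, Legay, and Nisse~\cite{DLNarxiv,DLN} did the same for $\tb(G)\le1$, $\pb(G)\le 1$, and $\pl(G)\le2$.
On the positive side, treebreadth one can be recognized in polynomial time in triangle-free graphs and in $K_{3,3}$-minor-free graphs~\cite{DLN}, and so can treelength two in series-parallel graphs~\cite{DDNN}.

The hard instances of Ducoffe, Legay, and Nisse contain large cliques.
This led them to ask whether treebreadth one can be recognized efficiently when the treewidth, the clique number, or the order of a largest clique minor is bounded~\cite{DLNarxiv,DLN}.
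For the clique number they conjectured fixed-parameter tractability~\cite{DLNarxiv}.
We show that the problem is para-NP-hard for all three parameters at once.

\begin{theorem}\label{thm:breadth}
Fix $r\ge1$. In graphs of treewidth at most $6$, pathwidth at most $8$, and clique number $4$, it is NP-hard to distinguish $\pb(G)\le r$ from $\tb(G)>r$.
In particular, deciding $\tb(G)\le r$ and deciding $\pb(G)\le r$ are NP-complete in these graphs.
\end{theorem}

A variant of the construction handles the other two parameters.

\begin{theorem}\label{thm:length}
Fix $k\ge2$. In graphs of treewidth at most $8$ and pathwidth at most $10$, it is NP-hard to distinguish $\pl(G)\le k$ from $\tl(G)>k$.
In particular, deciding $\tl(G)\le k$ and deciding $\pl(G)\le k$ are NP-complete in these graphs.
\end{theorem}

Graphs of treelength one are chordal and graphs of pathlength one are interval graphs, so the theorems cover every positive threshold at which the four problems are hard in general graphs.
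Taking $r=1$ and $k=2$ also shows that, unless $\mathrm{P}=\mathrm{NP}$, bounded treewidth allows no approximation of the two breadth parameters with ratio below $2$, and none of the two length parameters with ratio below $3/2$.
For treebreadth one, the only clique number left undecided is $3$, and the only treewidth values left undecided are $3$, $4$, and $5$.
Our instances have unbounded genus, so we say nothing about graphs on a fixed surface.

The proof follows the idea with which Li and Pilipczuk~\cite{LP} showed that \textsc{Metric Dimension} is NP-hard in graphs of constant treewidth, and which Tale~\cite{TaleG} later applied to \textsc{Geodetic Set}.
They write the indices of a \textsc{3-Dimensional Matching} instance as lengths of paths.
One separator of constant size then performs all the equality tests between these indices, however many there are.

In our setting the tests cannot be made by measuring long distances, because the threshold is a constant.
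Indeed, for $r=1$ our graphs have diameter at most $3$.
We still write an index as the length of a path, but the separator now sees this length only modulo $3$ (modulo $4$ for treelength).
The main observation is that this suffices.
In a tree decomposition no cycle can wind around the residues, so vertices of one bag that are close modulo $3$ are also close as integers.
Four vertices can therefore keep arbitrarily many long paths synchronized.
We let each path go up and down several times, so that the decomposition has to choose an ascent on each of them, and these choices encode a matching.
Section~\ref{sec:AD} carries this out for an intermediate problem, \textsc{$q$-Admissible Decomposition}.

Section~\ref{sec:hubs} turns the intermediate instance into an ordinary graph.
Here we borrow a tool from Ducoffe, Legay, and Nisse~\cite{DLNarxiv}: a clique of possible bag centers whose adjacencies decide which vertices may share a bag.
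Their clique grows with the instance, whereas ours has four or six vertices.
The construction is given in Sections~\ref{ss:lists} and~\ref{ss:hubs}.
Section~\ref{ss:sound} shows that the new graph admits no unintended decomposition, Section~\ref{ss:tw} bounds its treewidth, and Section~\ref{ss:complete} builds the intended decomposition.

\section{Preliminaries}

Graphs are finite, simple, and undirected, and $[n]=\{1,\dots,n\}$.
The length of a path is its number of edges.
A \emph{melon} with \emph{poles} $a$ and $b$ is a union of internally disjoint paths from $a$ to $b$.

A \emph{tree decomposition} of $G$ is a tree $T$ with a bag $B_t\subseteq V(G)$ for each node $t$, such that every edge of $G$ lies in a bag and, for every vertex, the nodes whose bags contain it form a nonempty subtree.
It is a \emph{path decomposition} if $T$ is a path. We allow empty bags.
The width is the largest bag size minus one, and treewidth and pathwidth are the corresponding minima.
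We use two standard facts.
\begin{enumerate}
\item[(F1)] Let $tt'$ be an edge of $T$. If $u$ and $v$ occur in bags on different sides of this edge, then every path from $u$ to $v$ meets $B_t\cap B_{t'}$.
\item[(F2)] Let $H'$ be a subgraph of $G$, let $H$ be obtained from $H'$ by contracting edges, and let $\pi\colon V(H')\to V(H)$ be the contraction map. Then the sets $\pi(B_t\cap V(H'))$ form a tree decomposition of $H$.
\end{enumerate}

Clearly $\tb(G)\le\pb(G)$ and $\tl(G)\le\pl(G)$.
The four decision problems are in NP: merging a bag into an adjacent bag that contains it does not increase the breadth or the length, so a decomposition with at most $|V(G)|$ bags serves as a certificate.

\section{Reduction from 3-Dimensional Matching to Admissible Decomposition}\label{sec:AD}

A \emph{leveled graph} is a connected graph $H$ in which every vertex $v$ has a \emph{level} $\ell(v)\in\mathbb Z$ and a \emph{sign} $\mu(v)\in\{-1,0,1\}$, subject to two conditions:
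the levels of adjacent vertices differ by exactly one, and $\mu(v)=0$ unless $\ell(v)$ is divisible by $12$.
The number $12$ is used only because it is a multiple of both $3$ and $4$.
Note that a leveled graph is bipartite.

A set $B\subseteq V(H)$ is \emph{mixed} if it contains a vertex of sign $1$ and a vertex of sign $-1$.
It is \emph{clean} if it is not mixed and any two of its levels differ by at most one.
For $q\in\{3,4\}$, it is \emph{$q$-admissible} if
\begin{enumerate}
\item[(A1)] there is an integer $j$ such that every level in $B$ is congruent to $j$ or $j+1$ modulo $q$, and
\item[(A2)] if $B$ is mixed, then no level in $B$ is congruent to $1$ modulo $q$.
\end{enumerate}
Every clean set is $q$-admissible, and every subset of an edge is clean.

\problembox{\textsc{$q$-Admissible Decomposition}}
{A leveled graph $H$.}
{Does $H$ have a tree decomposition in which every bag is $q$-admissible?}

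We reduce from the following NP-complete problem~\cite{Karp}.

\problembox{\textsc{3-Dimensional Matching}}
{Three disjoint sets of size $n$, and triples $A_1,\dots,A_m$, each with one element from each set.}
{Is there a subfamily of the triples that covers each of the $3n$ elements exactly once?}

We may assume that every element lies in some triple.
We first write the instance as a CNF formula $\varphi$ with variables $x_1,\dots,x_m$.
For every element $e$, take the clause $\bigvee_{i:\,e\in A_i}x_i$.
For all $i<i'$ with $A_i\cap A_{i'}\neq\emptyset$, take the clause $\neg x_i\vee\neg x_{i'}$.
The satisfying assignments of $\varphi$ are exactly the solutions of the instance.
List the literals of each clause in increasing order of their variables.
A satisfying assignment makes exactly one literal true in each clause of the first kind, and the clauses of the second kind have only two literals. Hence:
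\begin{equation}\label{eq:block}
\text{under a satisfying assignment, the true literals of each clause are consecutive.}
\end{equation}

Let $N=12m+1$. The graph $H$ is a melon with poles $a$ and $b$, where $\ell(a)=0$ and $\ell(b)=N$.
It has one path from $a$ to $b$ for each clause.
Consider a clause $\lambda_1\vee\dots\vee\lambda_d$ whose variables have indices $i_1<\dots<i_d$.
Its path is a concatenation
\[
U_1\,D_1\,U_2\,D_2\cdots D_{d-1}\,U_d
\]
of $2d-1$ paths of length $N$, where consecutive paths share an endpoint.
The levels rise from $0$ to $N$ along each \emph{ascent} $U_j$, and fall from $N$ to $0$ along each \emph{descent} $D_j$.
The vertex of $U_j$ at level $12i_j$ \emph{represents} the literal $\lambda_j$.
It has sign $1$ if $\lambda_j$ is positive, and sign $-1$ if $\lambda_j$ is negative.
All other vertices have sign $0$.
The leveled graph $H$ can be built in polynomial time.

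\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $H$ has a path decomposition in which every bag is clean.
\end{lemma}
\begin{proof}
Fix a satisfying assignment.
By~\eqref{eq:block}, the true literals of a clause are $\lambda_f,\dots,\lambda_g$ for some $f\le g$.
Cut the path of this clause into three subpaths
\[
P^1=U_1D_1\cdots U_{f-1}D_{f-1},\qquad P^2=U_fD_f\cdots U_g,\qquad P^3=D_gU_{g+1}\cdots D_{d-1}U_d .
\]
Here $P^1$ is the single vertex $a$ if $f=1$, and $P^3$ is the single vertex $b$ if $g=d$.
For $p\in\{1,2,3\}$, let $H_p$ be the union of the paths $P^p$ over all clauses.
Then $H=H_1\cup H_2\cup H_3$.
The common vertices of $H_1$ and $H_2$ have level $0$, the common vertices of $H_2$ and $H_3$ have level $N$, and $H_1$ and $H_3$ are disjoint.

For $0\le h<N$, let $B^p_h$ consist of the vertices of $H_p$ at levels $h$ and $h+1$.
The sequence $B^p_0,\dots,B^p_{N-1}$ is a path decomposition of $H_p$.
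In it, vertices of level $0$ occur only in the first bag, and vertices of level $N$ only in the last.
Therefore
\[
B^1_{N-1},\dots,B^1_0,\quad B^2_0,\dots,B^2_{N-1},\quad B^3_{N-1},\dots,B^3_0
\]
is a path decomposition of $H$.

The vertices of nonzero sign in one bag all have the same level, so they represent literals of one variable.
These literals are all true if $p=2$, and all false if $p\in\{1,3\}$.
In both cases they have the same sign, so the bag is clean.
\end{proof}

For the converse we first recover the levels from their residues.
The proof is the usual lifting argument from a circle to the line, carried out along the decomposition tree.

\begin{lemma}\label{lem:lift}
Let $q\in\{3,4\}$. If every bag of a tree decomposition of $H$ satisfies \textup{(A1)}, then any two levels in a bag differ by at most one.
\end{lemma}
\begin{proof}
For every node $t$, fix an integer $j_t$ as in (A1).
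Define $e_t\colon B_t\to\{0,1\}$ by $\ell(v)\equiv j_t+e_t(v)\pmod q$.
For $u,v\in B_t$, the difference $e_t(u)-e_t(v)$ lies in $\{-1,0,1\}$ and is congruent to $\ell(u)-\ell(v)$.
As $q\ge3$, there is only one such number.
In particular, this difference does not depend on $t$.

It follows that $e_t-e_{t'}$ is constant on $B_t\cap B_{t'}$ for every edge $tt'$ of the tree.
Going from an arbitrary root towards the leaves, we can thus choose integers $c_t$ such that $e_t+c_t$ and $e_{t'}+c_{t'}$ agree on $B_t\cap B_{t'}$ for every such edge.
The bags containing a vertex form a subtree, so there is a function $F\colon V(H)\to\mathbb Z$ that equals $e_t+c_t$ on each bag $B_t$.

Let $uv$ be an edge of $H$, contained in $B_t$.
Since $\ell(u)-\ell(v)\in\{-1,1\}$, the uniqueness above gives
\[
F(u)-F(v)=e_t(u)-e_t(v)=\ell(u)-\ell(v).
\]
As $H$ is connected, $F-\ell$ is constant.
The values of $F$ on a bag differ by at most one, so the same holds for $\ell$.
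\end{proof}

\begin{lemma}\label{lem:no}
Let $q\in\{3,4\}$. If $H$ has a tree decomposition in which every bag is $q$-admissible, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $B_0,B_1,\dots,B_z$ be the bags along a path of the decomposition tree, with $a\in B_0$ and $b\in B_z$.
By Lemma~\ref{lem:lift}, the levels in each bag differ by at most one.
For $i\in[m]$, let $\tau_i$ be the least index such that $B_{\tau_i}$ contains a vertex of level greater than $12i$.
This index exists because $\ell(b)>12m$, and it is positive because all levels in $B_0$ are at most $1$.
Clearly $\tau_1\le\dots\le\tau_m$. Put
\[
S_i=B_{\tau_i-1}\cap B_{\tau_i}.
\]
All levels in $B_{\tau_i-1}$ are at most $12i$, and all levels in $B_{\tau_i}$ are at least $12i$.
Hence every vertex of $S_i$ has level exactly $12i$.
By (F1), the set $S_i$ meets every path from $a$ to $b$, so it is nonempty.
Consequently $B_{\tau_i}$ contains a vertex of level exactly $12i+1$.
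This level is congruent to $1$ modulo $q$, so by (A2) the set $S_i$ is not mixed.

Set $x_i$ to true if and only if $S_i$ contains a vertex of sign $1$.
Then every literal represented by a vertex of $S_i$ is true.
We show that this assignment satisfies $\varphi$.

Fix a clause $\lambda_1\vee\dots\vee\lambda_d$ with variable indices $i_1<\dots<i_d$.
Let $P$ be its path, directed from $a$ to $b$, and let $w_j$ be the first vertex of $P$ in $S_{i_j}$.
For $j<d$, the vertex $w_{j+1}$ lies in the bag with index $\tau_{i_{j+1}}\ge\tau_{i_j}$.
By (F1), the part of $P$ from $a$ to $w_{j+1}$ meets $S_{i_j}$.
Since the levels of $w_j$ and $w_{j+1}$ differ, $w_j$ strictly precedes $w_{j+1}$ on $P$.

We claim that $w_j$ lies on $U_j$ for some $j\in[d]$.
Suppose not. We prove by induction that each $w_j$ comes after the last vertex of $U_j$.
This holds for $j=1$, since $P$ starts with $U_1$.
Assume that it holds for some $j<d$. Then $w_{j+1}$ also comes after $U_j$.
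If $w_{j+1}$ were on $D_j$, then $w_j$ would be an earlier vertex of the same descent, which is impossible because $\ell(w_j)<\ell(w_{j+1})$.
By assumption $w_{j+1}$ is not on $U_{j+1}$ either, so it comes after $U_{j+1}$.
This finishes the induction.
For $j=d$ we get a contradiction, since $P$ ends with $U_d$.

So some $w_j$ is the vertex of $U_j$ at level $12i_j$.
It represents $\lambda_j$ and belongs to $S_{i_j}$, hence $\lambda_j$ is true.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} have the following consequence.

\begin{lemma}
For $q\in\{3,4\}$, \textsc{$q$-Admissible Decomposition} is NP-hard on melons.
\end{lemma}

\section{Reduction from Admissible Decomposition to Treebreadth and Treelength}\label{sec:hubs}

Let $H$ be the leveled melon of Section~\ref{sec:AD}.
Fix $q\in\{3,4\}$ and an integer $k\ge2$, and put $r=\lfloor k/2\rfloor$.
We construct an ordinary graph $G$ whose metric enforces admissibility.
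For Theorem~\ref{thm:breadth} we will take $q=3$ and $k=2r$, and for Theorem~\ref{thm:length} we will take $q=4$.

There are two things to arrange.
First, the vertices of a clean set must be close to each other.
For this we describe levels and signs by lists of colors, and add one vertex for each color.
Second, short paths of $H$ must not bring together a set that is not admissible.
For this we subdivide the edges of $H$.

\subsection{Construction of the lists}\label{ss:lists}

The sets of \emph{colors} are
\[
\Gamma_3=\{(0,1),(0,-1),(1,0),(2,0)\},\qquad \Gamma_4=\Gamma_3\cup\{(3,1),(3,-1)\}.
\]
The \emph{list} of a vertex $v\in V(H)$ is
\[
L(v)=\bigl\{(j,\varepsilon)\in\Gamma_q \;:\; \ell(v)\equiv j\text{ or }j+1 \pmod q,\text{ and }\varepsilon\cdot\mu(v)\ge0\bigr\}.
\]
Table~\ref{tab:lists} shows all the lists that can occur.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
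$\ell(v)\bmod q$ & $\mu(v)$ & $q=3$ & $q=4$\\
\hline
$0$ & $0$ & $0^+,0^-,2$ & $0^+,0^-,3^+,3^-$\\
$0$ & $1$ & $0^+,2$ & $0^+,3^+$\\
$0$ & $-1$ & $0^-,2$ & $0^-,3^-$\\
$1$ & $0$ & $0^+,0^-,1$ & $0^+,0^-,1$\\
$2$ & $0$ & $1,2$ & $1,2$\\
$3$ & $0$ & & $2,3^+,3^-$\\
\hline
\end{tabular}
\caption{The lists $L(v)$. We write $j^+$, $j^-$, and $j$ for the colors $(j,1)$, $(j,-1)$, and $(j,0)$.}
\label{tab:lists}
\end{table}

\begin{lemma}\label{lem:lists}
The following hold for every $B\subseteq V(H)$.
\begin{enumerate}
\item[(a)] If $B$ is clean, then some color belongs to the lists of all vertices of $B$.
\item[(b)] If $q=3$ and some color belongs to the lists of all vertices of $B$, then $B$ is $3$-admissible.
\item[(c)] If $q=4$ and the lists of the vertices of $B$ pairwise intersect, then $B$ is $4$-admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the levels of $B$ lie in $\{h,h+1\}$, and let $j=h\bmod q$.
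If $(j,0)\in\Gamma_q$, take this color.
Otherwise both $(j,1)$ and $(j,-1)$ are colors.
As $B$ is not mixed, there is $\varepsilon\in\{-1,1\}$ such that no vertex of $B$ has sign $-\varepsilon$. Take $(j,\varepsilon)$.

(b) A common color $(j,\varepsilon)$ gives (A1) directly.
If $B$ is mixed, then by Table~\ref{tab:lists} the common color is $(2,0)$.
This color is not in the list of any vertex whose level is congruent to $1$, which gives (A2).

(c) Vertices whose levels differ by $2$ modulo $4$ have disjoint lists.
So the levels of $B$ have at most two residues, and if there are two, they are consecutive modulo $4$. This is (A1).
A vertex of sign $1$ and a vertex of sign $-1$ also have disjoint lists, so $B$ is not mixed and (A2) holds.
\end{proof}

\subsection{Construction of the hubs}\label{ss:hubs}

Let $H'$ be obtained from $H$ by replacing every edge with a path of length $2k+1$.
If $x$ is an internal vertex of the path that replaces $uv$, we say that $x$ \emph{subdivides} $uv$, and we set $L(x)=L(u)\cap L(v)$.
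All lists are nonempty by Lemma~\ref{lem:lists}(a).
Every $x\in V(H')$ is within distance $k$ in $H'$ of exactly one vertex of $H$, which we denote by $\pi(x)$.
Contracting each set $\pi^{-1}(v)$ turns $H'$ back into $H$.

The graph $G$ is obtained from $H'$ in three steps.
\begin{itemize}
\item For every color $c\in\Gamma_q$, add a vertex $h_c$, called a \emph{hub}.
\item For every $x\in V(H')$ and every $c\in L(x)$, join $x$ to $h_c$ by a new path of length $r$, called a \emph{spoke}. The vertex $x$ is the \emph{foot} of this spoke.
\item If $k$ is even, make the hubs pairwise adjacent. If $k$ is odd, add instead one vertex $o$ adjacent to all hubs.
\end{itemize}
The graph $G$ is connected, and it can be built in polynomial time.
Removing the hubs from $G$ leaves $H'$ with some pendant paths attached, and the isolated vertex $o$ if $k$ is odd.

\subsection{Soundness of the reduction}\label{ss:sound}

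We start with two properties of the map $\pi$.

\begin{lemma}\label{lem:pi}
Let $x,y\in V(H')$.
\begin{enumerate}
\item[(a)] If $\dist_{H'}(x,y)\le k$, then $\pi(x)$ and $\pi(y)$ are equal or adjacent in $H$.
\item[(b)] If $\dist_{H'}(x,y)\le 1$, then $L(y)\subseteq L(\pi(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $\dist_{H'}(\pi(x),\pi(y))\le 3k<2(2k+1)$.
For (b), if $y\in V(H)$, then $\pi(x)=y$.
Otherwise $y$ subdivides an edge $uv$. Then $\pi(x)\in\{u,v\}$ and $L(y)=L(u)\cap L(v)$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $q=3$ and $k=2r$. If $X\subseteq V(H')$ is contained in a ball of radius $r$ of $G$, then $\pi(X)$ is $3$-admissible.
\end{lemma}
\begin{proof}
Let $z$ be the center of the ball.
Every path from a hub to $V(H')$ contains a whole spoke.
So it has length at least $r$, with equality only if it is a spoke.

If $z$ is a hub $h_c$, then every $x\in X$ is the foot of a spoke to $h_c$.
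Thus $c\in L(x)\subseteq L(\pi(x))$ by Lemma~\ref{lem:pi}(b), and Lemma~\ref{lem:lists}(b) applies to $\pi(X)$.

If $z$ is not a hub, then a path of length at most $r$ from $z$ to $V(H')$ contains no hub.
Let $z'=z$ if $z\in V(H')$, and otherwise let $z'$ be the foot of the spoke that contains $z$.
Every vertex of $X$ is within distance $r$ of $z'$ in $H'$, so any two of them are within distance $k$ in $H'$.
By Lemma~\ref{lem:pi}(a), the set $\pi(X)$ is a clique of $H$.
Since $H$ is bipartite, $\pi(X)$ is a subset of an edge, and therefore clean.
\end{proof}

\begin{lemma}\label{lem:diam}
Let $q=4$. If any two vertices of $X\subseteq V(H')$ are at distance at most $k$ in $G$, then $\pi(X)$ is $4$-admissible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lists}(c), it suffices to show that $L(\pi(x))\cap L(\pi(y))\ne\emptyset$ for all $x,y\in X$.
Let $R$ be a path of length at most $k$ from $x$ to $y$ in $G$.

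If $R$ contains no hub, then it lies in $H'$.
By Lemma~\ref{lem:pi}(a), the set $\{\pi(x),\pi(y)\}$ is clean, and Lemma~\ref{lem:lists}(a) gives a common color.

Otherwise, $R$ runs in $H'$ from $x$ to some vertex $x'$, and then along a spoke to its first hub.
Likewise, it leaves its last hub along a spoke with some foot $y'$, and then runs in $H'$ to $y$.
The two spokes have $2r$ edges, so the rest of $R$ has at most $k-2r$ edges.
Distinct hubs are at distance $1$ when $k=2r$, and at distance $2$ when $k=2r+1$.
Hence the first and the last hub of $R$ are the same hub $h_c$, and $c\in L(x')\cap L(y')$.
Moreover, $\dist_{H'}(x,x')\le1$ and $\dist_{H'}(y,y')\le1$.
Lemma~\ref{lem:pi}(b) now gives $c\in L(\pi(x))\cap L(\pi(y))$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that $q=3$, $k=2r$, and $\tb(G)\le r$, or that $q=4$ and $\tl(G)\le k$. Then $\varphi$ is satisfiable.
\end{lemma}
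\begin{proof}
Take a tree decomposition of $G$, with bags $X_t$, that has breadth at most $r$ in the first case and length at most $k$ in the second.
By (F2), the sets $\pi(X_t\cap V(H'))$ form a tree decomposition of $H$.
They are $q$-admissible by Lemma~\ref{lem:ball} or Lemma~\ref{lem:diam}, so Lemma~\ref{lem:no} applies.
\end{proof}

\subsection{Treewidth bound of the graph}\label{ss:tw}

\begin{lemma}\label{lem:tw}
The graph $G$ has treewidth at most $|\Gamma_q|+2$ and pathwidth at most $|\Gamma_q|+4$.
If $q=3$ and $k$ is even, then $G$ has clique number $4$.
\end{lemma}
\begin{proof}
Removing the hubs and the pole $a$ leaves a forest, which has treewidth at most $1$.
Adding the removed vertices to all bags gives the first bound.

Now remove the hubs and both poles.
Every remaining component consists of a main path with pendant paths attached to it.
Such a component has pathwidth at most $2$.
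Indeed, we walk along the main path, and at each of its vertices $x$ we sweep the paths attached to $x$ one by one, using bags made of $x$ and at most two consecutive vertices of the attached path.
Adding the $|\Gamma_q|+2$ removed vertices to all bags gives the second bound.

Finally, let $q=3$ and $k=2r$. The four hubs form a clique.
If $r\ge2$, no other vertex lies in a triangle.
If $r=1$, then $G$ consists of $H'$ and the hubs, and a clique has at most two vertices in the bipartite graph $H'$.
Every list has at most three colors, so a clique with exactly one vertex in $H'$ has size at most $4$.
If a clique has two vertices in $H'$, then one of them subdivides an edge $uv$ of $H$.
By Table~\ref{tab:lists} we have $|L(u)\cap L(v)|\le2$, so the clique contains at most two hubs.
\end{proof}

\subsection{Completeness of the reduction}\label{ss:complete}

\begin{lemma}\label{lem:complete}
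If $\varphi$ is satisfiable, then $\pl(G)\le k$. If in addition $k$ is even, then $\pb(G)\le r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:yes}, the graph $H$ has a path decomposition $B_1,\dots,B_z$ with clean bags.
Let $B'_i$ consist of $B_i$ and all vertices that subdivide an edge with both ends in $B_i$.
A vertex that subdivides $uv$ occurs in exactly those sets that contain both $u$ and $v$, and their indices form a nonempty interval.
So $B'_1,\dots,B'_z$ is a path decomposition of $H'$.
Let $Z=V(G)\setminus V(H')$.
Every edge of $G$ outside $H'$ has an end in $Z$, so the sets $X_i=B'_i\cup Z$ form a path decomposition of $G$.

Fix $i$. By Lemma~\ref{lem:lists}(a), some color $c$ belongs to the lists of all vertices of $B_i$.
It then belongs to the lists of all vertices of $B'_i$, so these vertices are within distance $r$ of $h_c$.

Suppose that $k$ is even.
Every vertex of $Z$ is within distance $r-1$ of some hub, and the hubs are pairwise adjacent.
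So all of $X_i$ is within distance $r$ of $h_c$.
The decomposition has breadth at most $r$, and hence length at most $2r=k$.

Suppose that $k$ is odd.
Two vertices of $B'_i$ are within distance $2r$, through $h_c$.
Every vertex of $Z$ is within distance $r$ of $o$, and every vertex of $G$ is within distance $r+1$ of $o$.
So two vertices of $X_i$, at least one of which is in $Z$, are within distance $2r+1=k$.
\end{proof}

We can now prove both theorems.
For Theorem~\ref{thm:breadth}, construct $G$ with $q=3$ and $k=2r$.
If the \textsc{3-Dimensional Matching} instance has a solution, then $\pb(G)\le r$ by Lemma~\ref{lem:complete}.
If it has none, then $\tb(G)>r$ by Lemma~\ref{lem:sound}.
Since $|\Gamma_3|=4$, Lemma~\ref{lem:tw} gives treewidth at most $6$, pathwidth at most $8$, and clique number $4$.

For Theorem~\ref{thm:length}, construct $G$ with $q=4$.
The same lemmas give $\pl(G)\le k$ when there is a solution, and $\tl(G)>k$ when there is none.
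Since $|\Gamma_4|=6$, the treewidth is at most $8$ and the pathwidth is at most $10$.
The NP-completeness statements in both theorems follow from $\tb(G)\le\pb(G)$, from $\tl(G)\le\pl(G)$, and from membership in NP.

\end{document}
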